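\documentclass[prl,aps,twocolumn,10pt]{revtex4-2}
\usepackage{amssymb,amsmath}
\newcommand{\PRLsection}[1]{\medskip\noindent\textit{#1} ---}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SB}{\mathcal{S}_B}
\newcommand{\Sz}{\mathcal{S}_0}
\newcommand{\Sopt}{\mathcal{S}_{\mathrm{opt}}}
\newcommand{\bF}{\mathbf{F}}

\begin{document}

\title{Squeezed light lowers the spin-noise floor of a magnetometer at optimal number density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, the best zero-frequency sensitivity of a spin-exchange-limited scalar optically pumped magnetometer. The number density, the pump and probe waveforms and the estimator are all free. Only the absorbed probe flux $\Phi$ is limited. In the large-ensemble model of the full $I=3/2$ ground state, matching upper and lower bounds give an optimal noise power of order $(\xi^4/\Phi)^{1/3}$, where $\xi^2$ is the probe noise relative to shot noise. This law holds down to the spin-destruction limit. Squeezed light therefore outperforms every coherent-light protocol of the model, at every density, by a factor of order $\xi^{-4/3}$. The gain occurs at dc, where continuous operation leaves a floor that squeezing cannot lower.
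\end{abstract}

\maketitle

Nonclassical light improves an instrument whose other resources are held fixed \cite{Caves}. A more demanding test lets the classical instrument choose its own best operating point, including its particle number \cite{Mitchell}. For an optically pumped magnetometer (OPM), the operating point also includes the strength and timing of both beams. We ask how much of the squeezing advantage survives all of these choices.

In an alkali vapor, adding atoms also adds collisions. Outside the spin-exchange-relaxation-free (SERF) regime, a continuously operated scalar OPM has a noise floor of order
\begin{equation}
\Sz\equiv \frac{k}{\gamma^2V},
\end{equation}
where $k$ is the spin-exchange rate coefficient, $\gamma$ the gyromagnetic ratio and $V$ the volume \cite{Smullin}. Squeezing reduces photon shot noise (PSN), whereas this floor is spin projection noise (SPN). The two are nevertheless linked. A fully polarized vapor is immune to spin exchange \cite{Appelt99}, so its SPN depends on how much the probe has depolarized it.

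Squeezed-light OPMs were studied as a function of number density $n$ in Refs.~\cite{Horrom,Li}. Troullinou, Lucivero and Mitchell \cite{TLM} improved the $n$-optimized sensitivity of a Bell-Bloom OPM by $1.69\pm0.31$~dB at 1~kHz, with fixed beam powers. At 40~Hz, where SPN dominates, the change was $0.31\pm0.30$~dB. Later experiments measured the power scaling of the quantum noise terms \cite{Sierant}, used entangled light against measurement back-action (MBA) \cite{Jia}, and reduced correlated spin noise by pulsed probing \cite{SavukovKim}. For a constant relaxation rate, spin squeezing gives at most a constant long-time gain \cite{Huelga,Auzinsh}, and general limits are known \cite{Amoros}. Vasilakis, Shah and Romalis \cite{Vasilakis} saw that spin exchange evades this restriction because it is nonlinear. Using a spin-1/2 model with a polarization-dependent rate, they showed that two probe pulses approach the spin-destruction limit at large optical depth. Sheng et al.\ \cite{Sheng} built a two-pulse scalar OPM that surpassed the continuous-mode limit. To our knowledge, no bound has shown what an arbitrary pump-probe sequence can achieve against spin exchange at finite optical depth.

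Here we prove such a bound, and show that the two-pulse sequence of Refs.~\cite{Vasilakis,Sheng} meets it up to a constant factor. Together the two results give the dependence of the optimal dc noise on density, photon flux and squeezing. They extend the quantum advantage of Ref.~\cite{TLM} to zero frequency, and from a comparison over densities to a comparison over all waveforms. The work is theoretical, and the derivations are in the Supplemental Material.

\PRLsection{Magnetometer operation}
We use the geometry of Ref.~\cite{TLM}. The field $B$ is along $x$. A circularly polarized D$_1$ pump and a linearly polarized Faraday probe travel along $z$, and buffer gas leaves the optical hyperfine structure unresolved. There are $N=nV$ atoms with nuclear spin $3/2$, such as $^{87}$Rb or $^{39}$K. The labels $a$ and $b$ denote the $F=2$ and $F=1$ manifolds, and $\Pi$ removes coherences between them.

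The single-atom state obeys the standard equation \cite{Appelt98}
\begin{align}
\dot\rho={}&-i\gamma B[G,\rho]+R\,[\Pi(\rho_{\rm n}\otimes\rho_{\rm e})-\rho]\nonumber\\
&+(r+\eta R)\,[\Pi(\rho_{\rm n}\otimes\tfrac12)-\rho]\nonumber\\
&+p\,[\Pi(\rho_{\rm n}\otimes|{\uparrow}\rangle\langle{\uparrow}|)-\rho].
\label{eq:master}
\end{align}
Here $G=F_x^a-F_x^b$, and $\rho_{\rm n},\rho_{\rm e}$ are the nuclear and electron marginals. The spin-exchange rate is $R=kn$ and the spin-destruction rate is $\eta R$, with $0<\eta\le1$. The pumping rate is $p(t)$ and the probe scattering rate is $r(t)$. The Larmor frequency is taken to be much larger than $R$, so the exchange term is averaged over the precession.

The far-detuned probe yields the record
\begin{equation}
dX=\langle S_z\rangle\,dt+\frac{\delta}{2\sqrt{Nr}}\,dW,\qquad
\delta\equiv\frac{\xi}{\sqrt d}.
\label{eq:record}
\end{equation}
In this equation $\langle S_z\rangle$ is the fluctuating electron spin per atom and $W$ is a Wiener process. The resonant optical depth is $d=n\sigma_0L$, for cross section $\sigma_0$ and total path length $L$. Coherent light has $\xi=1$. As in Ref.~\cite{T21}, quantum fluctuations are treated to leading order in $1/N$.

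A \emph{protocol} is any choice of $p(t),r(t)\ge0$ for which the long-time mean of the absorbed probe flux $Nr$ is at most $\Phi$. Pump power and incident probe power are unrestricted. The dc noise of a protocol is
\begin{equation}
\SB\equiv\liminf_{t\to\infty}\frac{2t}{\gamma^2\,\mathcal I(t)},
\end{equation}
where $\mathcal I(t)$ is the Fisher information on $\gamma B$ in the record up to time $t$. This is the single-sided noise density of the best estimator.

\PRLsection{Quantum advantage in sensitivity}
Define
\begin{equation}
n_*=\left(\frac{\Phi^2\sigma_0L}{\xi^2k^2V^2}\right)^{1/3},\qquad
\delta_*=\left(\frac{\xi^4kV}{\Phi\,\sigma_0^2L^2}\right)^{1/3}.
\end{equation}
Then $NR\delta=\Phi$ and $\delta=\delta_*$ at $n=n_*$. Set $\ell=1+\ln(1/\eta)$ and
\begin{equation}
E(n)=\frac{\delta\,Y}{(1+\ln Y)^2},\qquad
Y=\max\{1,(n/n_*)^{3/2}\}.
\end{equation}
Throughout, $c$ and $C$ denote positive absolute constants whose values may change from line to line.

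Our main result has two parts. First, for all $n$, $\xi$ and $\Phi$, \emph{every} protocol obeys
\begin{equation}
\SB\ \ge\ c\,\Sz\left[\eta+\min\{E(n),1/\ell\}\right].
\label{eq:lower}
\end{equation}
Second, if $\eta\le\delta$ and $E(n)\le1$, a repeated cycle of one pump pulse and two probe pulses achieves
\begin{equation}
\SB\ \le\ C\,\Sz\,E(n).
\label{eq:upper}
\end{equation}

The mechanism is as follows. A probe pulse that scatters $\epsilon$ photons per atom resolves the precession phase with variance of order $\delta^2/(N\epsilon)$. It also removes a fraction of order $\epsilon$ of the atoms from the stretched state. Exchange collisions carry these atoms into $F=1$, where they precess backwards and then depolarize further atoms. The resulting avalanche adds phase variance of order $\epsilon/N$ in a time $1/R$, and exponentially more afterwards.

The best balance is $\epsilon\sim\delta$. Squeezing thus permits a gentler probe, which lowers the SPN along with the PSN. The required flux $NR\delta$ grows as $n^{3/2}$ and exhausts the budget at $n_*$. Accordingly, $E$ falls as $n^{-1/2}$ below $n_*$ and rises as $n/\ln^2 n$ well above it. The content of Eq.~(\ref{eq:lower}) is that no other waveform escapes this balance, including those with partial repumping or low polarization.

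Now let $\eta$ be independent of $n$, as when alkali-alkali collisions dominate spin destruction. Write $\Sopt(\xi,\Phi)$ for the infimum of $\SB$ over densities and protocols. Since $E(n_*)=\delta_*$ and $E(n)\ge0.4\,\delta_*$ for all $n$,
\begin{equation}
c\,\delta_*\le\frac{\Sopt}{\Sz}\le C\,\delta_*
\qquad\text{for }\ \eta\le\delta_*\le\frac1\ell .
\label{eq:opt}
\end{equation}
Following Ref.~\cite{TLM}, we define the advantage as $\zeta\equiv\Sopt(1,\Phi)/\Sopt(\xi,\Phi)$. When both values of $\delta_*$ lie in the window of Eq.~(\ref{eq:opt}),
\begin{equation}
c\,\xi^{-4/3}\ \le\ \zeta\ \le\ C\,\xi^{-4/3}.
\label{eq:zeta}
\end{equation}
The dc advantage therefore keeps growing with squeezing until spin destruction stops it. It can be as large as order $1/(\eta\ell)$. In contrast, any readout that weights all times equally, such as lock-in detection of a steadily driven Bell-Bloom OPM, has $\SB\ge c\,\Sz$ for every $\xi$.

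Modest squeezing also helps. The optimum obeys the exact identity
\begin{equation}
\Sopt(\xi,\Phi)=\Sopt(1,\Phi/\xi^4),
\label{eq:identity}
\end{equation}
so one decibel of squeezing is worth two decibels of absorbed flux. In a PSN-limited instrument it is worth one. Combining Eq.~(\ref{eq:identity}) with Eq.~(\ref{eq:opt}) gives, for any $\xi<1$,
\begin{equation}
\overline{\ln\zeta}=\frac23\ln\frac1{\xi^2}\left[1+O\!\left(\frac{1}{\ln(\Phi_2/\Phi_1)}\right)\right].
\label{eq:mean}
\end{equation}
The bar is an average over $\ln\Phi$ on any range $[\Phi_1,\Phi_2]$ where Eq.~(\ref{eq:zeta}) applies. Asymptotically, two thirds of the squeezing in decibels survives full optimization: 1.3~dB out of 2~dB, or 6.7~dB out of 10~dB.

The bounds also give the cost of the spin-destruction limit identified in Ref.~\cite{Vasilakis}. For small $\eta$, reaching $\SB\sim\eta\Sz$ requires $d\gtrsim\xi^2/\eta^2$ and $\Phi\gtrsim\xi^4kV/(\sigma_0^2L^2\eta^3)$. Resources of this order are sufficient.

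For orientation, take $k=9\times10^{-10}\,\mathrm{cm^3/s}$, $\sigma_0=2.4\times10^{-12}\,\mathrm{cm^2}$, $L=3$~cm, $V=1\,\mathrm{cm^3}$ and $\Phi=2\times10^{16}\,\mathrm{s^{-1}}$ (5~mW). Coherent light gives $\delta_*\approx0.1$ and $n_*\approx1.5\times10^{13}\,\mathrm{cm^{-3}}$. With 10~dB of squeezing, $\delta_*\approx0.02$ and $n_*\approx3\times10^{13}\,\mathrm{cm^{-3}}$. Both cases lie in the window for $\eta=10^{-3}$.

The results have limits. The constants $c$ and $C$ are not optimized and are far apart. We therefore predict no sensitivity in femtotesla, and the correction in Eq.~(\ref{eq:mean}) need not be small over the window of a real vapor. The model omits SERF operation, hyperfine-resolved light, control fields, spatial diffusion, quadratic Zeeman shifts and the exchange frequency shift.

Equation~(\ref{eq:record}) also assumes that the absorbed fraction $\alpha$ of the probe is small compared with $\xi^2$. If the incident flux is limited instead, treating absorption as optical loss gives $\delta_*^3\propto(\xi^2+\alpha)^2/\alpha$, and hence $\zeta\sim\xi^{-2/3}$. This last scaling is an estimate, not part of what we prove.

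\PRLsection{Conclusion}
The dc noise of a spin-exchange-limited scalar OPM, optimized over density, waveforms and estimator, scales as $(\xi^4/\Phi)^{1/3}$. Squeezed light reaches noise levels that no coherent-light protocol of the model can reach with the same absorbed flux. It does so in the regime where continuous operation is limited by SPN, because a gentler measurement seeds less spin-exchange relaxation. A direct test would add a squeezed probe to a two-pulse scalar OPM \cite{Sheng} and reoptimize the density and pulse energy.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\noindent{\large Supplemental material}

\section{Quantum noise model}

\subsection{Averaged dynamics}

Let $\mathcal U_\theta\rho=e^{-i\theta G}\rho\, e^{i\theta G}$, and work in the interaction picture of the bias field $B_0$. The signal is then $-i\omega_1[G,\rho]$, with $\omega_1=\gamma(B-B_0)$. The exchange term becomes
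\begin{equation}
\mathcal N(\rho)=R\int_0^{2\pi}\frac{d\theta}{2\pi}\;
\mathcal U_{-\theta}\Pi\big[(\mathcal U_\theta\rho)_{\rm n}\otimes(\mathcal U_\theta\rho)_{\rm e}\big]-R\rho .
\label{eq:N}
\end{equation}
It commutes with every $\mathcal U_\theta$. Exchange is isotropic, so the integrand can be evaluated by holding the $a$ block fixed, rotating the $b$ block by $-2\theta$ about $x$, and rotating the $b$ block of the output back.

The other terms of Eq.~(\ref{eq:master}) are conjugated by $\mathcal U_{\theta(t)}$, where $\theta(t)$ is the Larmor phase. Precession is fast, so light can be applied at any phase, and we allow $\theta(t)$ to be arbitrary. The atoms start uncorrelated, either unpolarized or in the stretched state $|\psi\rangle=|a,m_z=2\rangle$.

We write $P_f$ for the projector on manifold $f\in\{a,b\}$, $\rho^f$ for the corresponding block, and $p_f=\Tr\rho^f$. We use the identities
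\begin{equation}
P_a=\tfrac58+\tfrac12\,\mathbf I\cdot\mathbf S,\qquad
\Pi\,\mathbf S=\tfrac14(\bF^a-\bF^b),\qquad
\Pi\,\mathbf I=\tfrac34\bF^a+\tfrac54\bF^b,
\end{equation}
\begin{equation}
F_j^a=\tfrac12\{F_j,P_a\}=\tfrac34I_j+\tfrac58S_j+\tfrac14\sum_l\{I_j,I_l\}S_l .
\label{eq:Fa}
\end{equation}

\subsection{Photon shot noise}

Let $\Gamma$ be the optical half width, $\Delta\gg\Gamma$ the detuning and $\Phi_{\rm pr}$ the incident flux. The Faraday angle is $d\,\Gamma\langle S_z\rangle/\Delta$, and its noise is $\xi\,dW/(2\sqrt{\Phi_{\rm pr}})$. The absorbed flux is $Nr=\Phi_{\rm pr}\,d\,\Gamma^2/\Delta^2$. Eliminating $\Phi_{\rm pr}$ gives Eq.~(\ref{eq:record}), in which $\Delta$ no longer appears. We take $\Delta\to\infty$ at fixed $r$. This removes both the loss of squeezing and optical pumping by fluctuations of the probe helicity.

\subsection{Measurement back-action}

Choose a basis in which $I_y,I_z,S_y,S_z$ are real and $I_x,S_x$ are imaginary. Complex conjugation then reverses $m_x$. Every term of Eq.~(\ref{eq:master}) preserves real matrices, so $\rho(t)$ is real. The measured observable $Z=\mathcal U_{-\theta(t)}\Pi S_z$ is also real.

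For real symmetric $A$ and $A'$ we have $\Tr\rho[A,A']=0$. Hence the collective fluctuations of real observables commute at leading order in $1/N$. They form a closed classical Gaussian system, in the sense of Ref.~\cite{Tsang}. Back-action is a random rotation generated by $Z$, and its effect on $A$ is proportional to $\Tr\rho[Z,A]=0$. The MBA evasion of Refs.~\cite{Sheng,T21} therefore holds for the whole ground state, for all waveforms and any anti-squeezing.

\subsection{Spin noise and Fisher information}

From now on $A$ is real, symmetric and hyperfine-diagonal. Write $\langle O\rangle=\Tr\rho O$ and $\|O\|_\rho^2=\langle O^\dagger O\rangle$. Let $\tilde A$ be the ensemble average of $A$ minus its mean at $\omega_1=0$, and let $\mathcal M$ be the linearization of the master equation about $\rho(t)$. Then
\begin{equation}
d\tilde A=\big(\dot A+\mathcal M^\dagger A\big)^{\!\sim}dt+\omega_1w\,dt+\sqrt{D/N}\,dW_A,
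\qquad w\equiv\langle i[G,A]\rangle ,
\label{eq:langevin}
\end{equation}
where $W_A$ is independent of $W$. Related noise models of the full ground state appear in Ref.~\cite{Moul}.

The diffusion rate $D$ follows from the Einstein relation: each jump operator $K$ contributes $\|[A,K]\|_\rho^2$. The jump operators are $S_x,S_y,S_z$ for electron randomization, and $S_z,S_+$ for pumping. For exchange they are the electron swaps $\mathcal P=\frac12+2\,\mathbf S_1\cdot\mathbf S_2$, at rate $R/N$ per pair. Thus $D=D_{\rm se}+(r+\eta R)D_0+pD_1$, with
\begin{gather}
D_0=\sum_j\|[A,S_j]\|_\rho^2,\qquad
D_1=\|[A,S_z]\|_\rho^2+\|[A,S_+]\|_\rho^2,\\
D_{\rm se}=\frac R2\int_0^{2\pi}\frac{d\theta}{2\pi}\,\big\|[A_1+A_2,\mathcal P_\theta]\big\|^2_{\rho\otimes\rho}.
\end{gather}
Here $\mathcal P_\theta$ is $\mathcal P$ in the interaction picture, and $D_0,D_1$ are evaluated in the laboratory frame.

Consider a linear statistic $\int_0^{t_f} g\,dX$, and define $A(t)$ by
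\begin{equation}
-\dot A=\mathcal M^\dagger A+gZ,\qquad A(t_f)=0 .
\label{eq:adjoint}
\end{equation}
By Eq.~(\ref{eq:langevin}), the statistic has signal $\omega_1\int w\,dt$ and variance $\mathcal C/N$, where
\begin{equation}
\mathcal C=\mathrm{Var}_{\rho(0)}A(0)+\int_0^{t_f}\Big(\frac{\delta^2g^2}{4r}+D\Big)dt .
\label{eq:cost}
\end{equation}
The record is Gaussian, so linear statistics are optimal at leading order in $N$. Therefore
\begin{equation}
\frac{\mathcal I(t_f)}{N}=\sup_g\frac{(\int w\,dt)^2}{\mathcal C}=\sup_g\Big(2\int_0^{t_f} w\,dt-\mathcal C\Big).
\label{eq:fisher}
\end{equation}

\section{Derivation of Eq.~(\ref{eq:lower})}

We show that depolarization grows, that it forces spin noise, and that the weight $w$ can be changed only at a cost. A dissipation inequality in the sense of Ref.~\cite{Willems} then combines the three facts. Throughout, $q=p+r+\eta R$ and $\lambda=R/2048$.

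\subsection{Spin polarization}

\emph{Two population bounds.} By Eqs.~(\ref{eq:master}) and (\ref{eq:N}), $\rho(t)$ is a mixture of states $\mathcal U_\theta\Pi(\rho_{\rm n}\otimes\rho_{\rm e})$ with $\rho_{\rm e}$ real. We claim that
\begin{equation}
p_a\ge\tfrac14,\qquad \Tr(\rho^aF_x^2)\ge\tfrac14 .
\label{eq:pop}
\end{equation}
Both quantities are invariant under $\mathcal U_\theta$. The first bound holds because $\langle\mathbf I\rangle\cdot\langle\mathbf S\rangle\ge-3/4$ in a product state.

For the second, convexity lets us take pure states. In the $x$ basis, let the nucleus have amplitudes $\nu_m$ and the electron have amplitudes $(1,e^{i\chi})/\sqrt2$. The levels $m_x=2,1$ of manifold $a$ contribute
\[
2|\nu_{3/2}|^2+\tfrac18\big|\sqrt3\,\nu_{1/2}+e^{i\chi}\nu_{3/2}\big|^2 .
\]
This quadratic form has trace $5/2$ and determinant $3/4$, so its eigenvalues are at least $3/10$. The levels $m_x=-2,-1$ give the same bound in terms of $\nu_{-3/2},\nu_{-1/2}$, which proves the claim.

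\emph{Filling of the lower manifold.} Define the depolarization $u=1-|\langle\bF^a\rangle|/2$, and let $\beta$ solve
\begin{equation}
\dot\beta=\frac{Ru}{128}-(R+q)\beta,\qquad\beta(0)=0 .
\label{eq:beta}
\end{equation}
We claim that
\begin{equation}
\rho^b\ge\beta\,(F_x^b)^2 .
\label{eq:rhob}
\end{equation}
Since $|\langle\bF^b\rangle|\le p_b\le u$, we have $|\langle\mathbf S\rangle|\le(2-u)/4$ at every Larmor phase. Hence $\rho_{\rm e}\ge u/4$ and $\rho_{\rm n}\otimes\rho_{\rm e}\ge(u/4)\,\rho_{\rm n}^a\otimes1$, where $\rho^a_{\rm n}$ is the nuclear marginal of $\rho^a$.

The average in Eq.~(\ref{eq:N}) makes the $b$ block of $\rho_{\rm n}^a\otimes1$ diagonal in $m_x$. Its entries at $m_x=\pm1$ are $\frac34\pi_{\pm3/2}+\frac14\pi_{\pm1/2}$, where $\pi_m$ are the populations of $\rho^a_{\rm n}$. Reality gives $\pi_m=\pi_{-m}$, so these entries are at least $p_a/8\ge1/32$. All other gain terms are positive, and therefore
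\[
\dot\rho^b\ge\frac{Ru}{128}(F_x^b)^2-(R+q)\rho^b .
\]
Comparison with Eq.~(\ref{eq:beta}) proves Eq.~(\ref{eq:rhob}).

\emph{Growth of the depolarization.} Let $\hat e\perp\hat x$ be the direction of $\langle\bF^a\rangle$, and insert Eq.~(\ref{eq:Fa}) into Eq.~(\ref{eq:N}). Every term containing $\langle\bF^b\rangle$ is either linear in the rotating $b$ block or is a vector that rotates with it. Its component along $\hat e$ thus averages to zero. The exchange contribution that remains is
\begin{equation}
\frac{d}{dt}|\langle\bF^a\rangle|
=R\Big(\frac9{16}+\frac5{32}+\frac{Q}{8}-1\Big)|\langle\bF^a\rangle|
=-\frac R8\Big(\frac94-Q\Big)|\langle\bF^a\rangle| .
\end{equation}
Here $Q$ is $\langle I_e^2\rangle$ with the $b$ block averaged over rotations about $x$. The operator $\frac94-I_e^2$ is positive, and its $b$ block has eigenvalues $\frac12,2,\frac12$. So $\frac94-Q\ge p_b/2\ge\beta$.

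By Eq.~(\ref{eq:Fa}), electron randomization outputs a state with $|\langle\bF^a\rangle|\le9/8$. Pumping outputs one with $|\langle\bF^a\rangle|\le2$. Together these give, for $u<1$,
\begin{equation}
\dot u\ge\frac R8\,\beta(1-u)+\frac7{16}(r+\eta R)-qu .
\end{equation}
Put $v=u+\beta/16+\eta$. Using Eq.~(\ref{eq:beta}), we obtain
\begin{equation}
\dot v\ge\lambda v+\tfrac7{16}\,r-qv\qquad\text{whenever }v\le\tfrac14 .
\label{eq:avalanche}
\end{equation}
This is the avalanche. The probe seeds it, exchange amplifies it, and only $q$ can reverse it.

\emph{Remaining coherence.} Fix a level $0<\Lambda\le1/4$, and define
\begin{equation}
s=\max\{1,\Lambda/v\},\qquad f=\Lambda\ln s+\max\{\Lambda-\beta,0\}.
\end{equation}
Since $v\ge\eta$, we have $0\le f\le\Lambda(1+\ln s)\le\Lambda\ell$. Treating $\beta<\Lambda$ and $\beta\ge\Lambda$ separately, Eq.~(\ref{eq:beta}) gives
\[
-\frac d{dt}\max\{\Lambda-\beta,0\}+2R\beta+\eta R+q\Lambda\ \ge\ \frac R{128}\min\{v,\Lambda\}.
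\]
For $v<\Lambda$, Eq.~(\ref{eq:avalanche}) gives $-\frac{d}{dt}(\Lambda\ln s)\ge\lambda\Lambda+\frac7{16}rs-q\Lambda$. Adding the two estimates, and using $\eta R+2q\Lambda\le2q$, we find almost everywhere
\begin{equation}
\dot f\le2(R\beta+q)-\lambda\Lambda-\tfrac7{16}\,rs\,\mathbf 1_{s>1}.
\label{eq:fdot}
\end{equation}

\subsection{Spin projection noise}

Since $A$ and $\rho$ are block diagonal, discarding blocks of a commutator cannot increase its norm. We have $G=4\Pi S_x$, and $G$ is the Hermitian part of $4\Pi S_+$ for a suitable phase of $S_+$. The Cauchy-Schwarz inequality then gives $D_0,D_1\ge w^2/16$.

For exchange, keep only the two blocks of $\mathcal P_\theta$ in which one atom stays in $a$ and the other stays in $b$. Their average over $\theta$ is $\frac12-\frac18F_x^a\otimes F_x^b$. By convexity,
\begin{equation}
D_{\rm se}\ge\frac R{64}\|O\|^2_{\rho^a\otimes\rho^b},\qquad
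O=[A^a,F_x]\otimes F_x+F_x\otimes H,\qquad H=[A^b,F_x].
\end{equation}
Equation~(\ref{eq:rhob}) lets us replace $\rho^b$ by $\beta\sum_{m=\pm1}|m\rangle\langle m|$ in the $x$ basis. In this basis $H$ is anti-Hermitian with zero diagonal. Write $w=w_a+w_b$ for the contributions of the two manifolds.

The two diagonal elements $\langle m|O|m\rangle=m[A^a,F_x]$ contribute at least $2w_a^2$. The off-diagonal elements are $F_x^aH_{m'm}$. The columns $m=\pm1$ hold at least half of $\Tr H^\dagger H$, and $\Tr H^\dagger H\ge w_b^2$. By Eq.~(\ref{eq:pop}), these elements contribute at least $w_b^2/8$. Finally, $2w_a^2+w_b^2/8\ge2w^2/17$, so
\begin{equation}
D\ \ge\ \Big(\frac{R\beta}{544}+\frac q{16}\Big)w^2 .
\label{eq:D}
\end{equation}
No assumption about the degree of polarization has been made.

\subsection{Signal amplitude}

Differentiate $w$ using Eq.~(\ref{eq:adjoint}). Exchange drops out because $\mathcal N$ commutes with $\mathcal U_\theta$. The record contributes $-g\langle i[G,Z]\rangle$, whose modulus is at most $|g|/2$.

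A linear dissipator $\mathcal L$ with jump operators $K$ contributes its rate times
\begin{equation}
i\big\langle\mathcal L^\dagger[G,A]-[G,\mathcal L^\dagger A]\big\rangle
=i\big\langle[\mathcal L^\dagger G,A]\big\rangle
+i\sum_K\big\langle[G,K]^\dagger[A,K]-[A,K]^\dagger[G,K]\big\rangle .
\end{equation}
By Cauchy-Schwarz the last sum is at most $C\sqrt{D_j}$, where $j=0$ for randomization and $j=1$ for pumping. It remains to bound the first term.

For randomization, Eq.~(\ref{eq:Fa}) gives $\mathcal L^\dagger G=I_x/2-G$. Its diagonal blocks are multiples of $F_x^f$, and $|\langle[F_x^f,A]\rangle|\le4\sqrt{D_0}$.

For pumping, $\mathcal L^\dagger G=I_x/2+\{I_x,I_z\}/4-G$. By the Wigner-Eckart theorem, its diagonal blocks are combinations of $F_+^f$, $F_z^fF_+^f$ and their adjoints. Both $\|[F_+^f,A]\|_\rho$ and $\|[F_z^f,A]\|_\rho$ are at most $4\sqrt{D_1}$. Moreover,
\[
\langle[F_zF_+,A]\rangle=\langle F_z[F_+,A]\rangle+\langle[F_z,A]F_+\rangle ,
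\]
and $[F_z,A]$ is anti-Hermitian. Cauchy-Schwarz bounds each term by $C\sqrt{D_1}$. Adjoints give complex conjugates up to a sign.

Summing over the rates, we obtain an absolute constant $C_1$ such that
\begin{equation}
|\dot w|\le\tfrac12|g|+C_1\sqrt{qD}.
\label{eq:wdot}
\end{equation}

\subsection{OPM power spectral density}

Now take $\Lambda\le1/(4\ell)$, so that $f\le1/4$. Fix $\kappa=1/(2176+4C_1)$ and $w_0=1/(\kappa\lambda\Lambda)$. Let $\varphi(w)=w^2$ for $|w|\le w_0$, and $\varphi(w)=2w_0|w|-w_0^2$ otherwise. Then
\begin{equation}
2w_0|w|-w_0^2\le\varphi\le w^2,\qquad \varphi'^2\le4\varphi,\qquad |\varphi'|\le2w_0 .
\end{equation}
Consider $U=\kappa\,\varphi(w)f$. Equation~(\ref{eq:D}) gives $2\varphi(R\beta+q)\le1088\,D$ and $|\varphi'|\sqrt{qD}\le8D$. Equations~(\ref{eq:fdot}) and (\ref{eq:wdot}) therefore imply
\begin{equation}
\dot U\le\frac D2-\kappa\lambda\Lambda\varphi-\frac7{16}\kappa\varphi\,rs\,\mathbf 1_{s>1}+\frac\kappa2 f|\varphi' g| .
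\end{equation}
We use three further estimates:
\[
\frac\kappa2f|\varphi'g|\le\frac{\delta^2g^2}{4r}+\frac{\kappa^2f^2\varphi'^2r}{4\delta^2},\qquad
\frac D2\ge\frac{r\varphi}{32}\ge\frac7{16}\kappa\varphi r,\qquad
\kappa\lambda\Lambda\varphi\ge2|w|-w_0 .
\]
With $\mu=\Lambda/\delta$, they yield
\begin{equation}
2w-\frac{\delta^2g^2}{4r}-D\ \le\ -\dot U+w_0+\frac{\kappa\,r\varphi'^2}{4}\Big[\kappa\mu^2(1+\ln s)^2-\frac7{16}s\Big].
\label{eq:key}
\end{equation}
For $s\ge1$ we have $(1+\ln s)^2\le4\sqrt s$, so the bracket is negative when $s\ge\mu^4$. This covers every $s$ if $\mu\le1$. In the remaining case the bracket is at most $\kappa\mu^2(1+4\ln\mu)^2$. The last term of Eq.~(\ref{eq:key}) is then at most $r(1+4\ln\mu)^2/(\lambda\delta)^2$.

At the end points, $U(t_f)=0$ and $U(0)\le w(0)^2/16\le\mathrm{Var}_{\rho(0)}A(0)$. The last step is the uncertainty relation with $\|G\|=2$. Integrating Eq.~(\ref{eq:key}) and using Eq.~(\ref{eq:fisher}) gives
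\begin{equation}
\limsup_{t\to\infty}\frac{\mathcal I(t)}{Nt}\le\frac1{\kappa\lambda\Lambda}+\mathbf 1_{\mu>1}\,\frac\Phi N\,\frac{(1+4\ln\mu)^2}{(\lambda\delta)^2}.
\label{eq:rate}
\end{equation}
Choose $\Lambda=\frac14\min\{E,1/\ell\}$. If $Y=1$, then $\mu\le1$ and the second term is absent. If $Y>1$, then $\Phi/N=R\delta/Y$ and $\mu\le Y$, so the second term is at most $C/(RE)$. In both cases the right side is at most $C/(R\Lambda)$. Since $R/N=k/V$, this gives $\SB\ge c\,\Sz\Lambda$.

Separately, Eq.~(\ref{eq:D}) gives $2w-D\le16/(\eta R)$, and hence $\SB\ge\eta\Sz/8$. This is the familiar limit for constant relaxation \cite{Huelga,Auzinsh}. Averaging the two bounds proves Eq.~(\ref{eq:lower}).

\section{Derivation of Eq.~(\ref{eq:upper})}

Each cycle lasts $T=\tau/R$. It begins with a short saturating pump pulse at $\theta=0$, which prepares $|\psi\rangle^{\otimes N}$ and makes successive cycles independent. Two short probe pulses, each with $\int r\,dt=\epsilon$, are applied at the start and end of the cycle. Both act at $\theta=\pi/2$, where $Z=F_y/4$.

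We take $g\propto r$ within each pulse, with $\int g\,dt=2$ for the first and $-2$ for the second. The PSN term of Eq.~(\ref{eq:cost}) is then $2\delta^2/\epsilon$.

\subsection{Vanishing spin noise of the stretched state}

First omit scattering and spin destruction, so that $\rho=|\psi\rangle\langle\psi|$ at all times. Just before the second pulse, $A=-F_y/2$ and $w=1$. Exchange does not change $w$, so $w=1$ between the pulses and $w=0$ before the first.

Let $\mathcal A$ be the space of real observables whose $a$ block has only $\Delta m_z=\pm1$ elements and whose $b$ block has only $\Delta m_x=\pm1$ elements. It contains $F_y$. The four parts of $\mathcal M^\dagger$ all preserve it:
\begin{itemize}
\item The $a\to a$ part commutes with rotations about $z$.
\item The $b\to b$ part commutes with rotations about $x$, because of the average in Eq.~(\ref{eq:N}).
\item The $b\to a$ part sees only the average of $A^b$ over rotations about $x$, which is zero.
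\item The $a\to b$ part outputs a function of $F_x^b$. This function is even because it is real, and odd because $A^a$ changes sign under a $\pi$ rotation about $z$. It therefore vanishes.
\end{itemize}
Thus $A(t)\in\mathcal A$, and so $A|\psi\rangle=-(w/2)F_y|\psi\rangle$.

Both $|\psi\psi\rangle$ and $(A_1+A_2)|\psi\psi\rangle$ then lie in the two-atom manifold of total spin 4, on which $\mathcal P_\theta=1$. Hence $D_{\rm se}=0$. Before the first pulse $A|\psi\rangle=0$, so the initial variance vanishes too. All spin noise cancels in this limit.

\subsection{Effect of probe scattering}

Now restore scattering and spin destruction, whose integrated rate over a cycle is $2\epsilon+\eta\tau$. On the compact set of states, all generators are bounded and Lipschitz, and $D$ is polynomial in $\rho$ and $A$. Apply Gr\"onwall's inequality to Eqs.~(\ref{eq:master}) and (\ref{eq:adjoint}). For $\epsilon\le1$ it gives an absolute constant $C_2$ with
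\begin{equation}
|w-1|\le\varepsilon_1\ \text{ between the pulses},\qquad
\mathcal C\le\frac{2\delta^2}{\epsilon}+\varepsilon_1,\qquad
\varepsilon_1\equiv C_2(\epsilon+\eta\tau)e^{C_2\tau}.
\end{equation}
Choose
\begin{equation}
\tau=c_0(1+\ln Y),\qquad\epsilon=\frac{\delta\tau}{2Y},\qquad c_0\le\frac1{2C_2}.
\end{equation}
The absorbed flux is $2N\epsilon/T=NR\delta/Y\le\Phi$, as required. Also $e^{C_2\tau}\le\sqrt{eY}\le CY/(1+\ln Y)^3$. With $\eta\le\delta$, this gives $\varepsilon_1\le Cc_0E$.

Since $E\le1$, a small absolute $c_0$ ensures $\epsilon\le1$ and $\varepsilon_1\le1/2$. Each cycle then estimates $\omega_1$ with variance at most $4\mathcal C/(NT^2)$. Therefore
\begin{equation}
\SB\le\frac{8\,\Sz\,\mathcal C}{\tau}\le8\,\Sz\Big(\frac{4\delta Y}{\tau^2}+\frac{\varepsilon_1}{\tau}\Big)\le C\,\Sz E ,
\end{equation}
which is Eq.~(\ref{eq:upper}).

\section{Quantum advantage at optimal density}

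\emph{Optimum.} For $n\le n_*$, $E=\delta_*(n_*/n)^{1/2}$. For $n\ge n_*$,
\[
E=\delta_*\,\frac{n/n_*}{[1+\frac32\ln(n/n_*)]^2}\ \ge\ \frac{e^{4/3}}9\,\delta_*>0.4\,\delta_* .
\]
Equation~(\ref{eq:lower}) for all $n$ and Eq.~(\ref{eq:upper}) at $n_*$ give Eqs.~(\ref{eq:opt}) and (\ref{eq:zeta}). Both remain true if a density-independent relaxation rate is added, provided the total ratio at $n_*$ is still at most $\delta_*$. Indeed, a larger $\eta$ only strengthens Eq.~(\ref{eq:lower}).

\emph{Squeezing versus flux.} Measure time in units of $1/R$. The optimum of $\SB/\Sz$ at fixed $n$ then depends only on $\eta$, on $\delta^2=\xi^2/(n\sigma_0L)$ and on $\Phi/(NR)=\Phi/(kVn^2)$. These are unchanged by $(\xi,\Phi,n)\to(1,\Phi/\xi^4,n/\xi^2)$, which proves Eq.~(\ref{eq:identity}).

\emph{Mean advantage.} Let $h(\phi)=\ln\Sopt(1,e^\phi)$ and $\phi_0=\ln\xi^{-4}$. By Eq.~(\ref{eq:identity}), $\ln\zeta=h(\phi)-h(\phi+\phi_0)$ at $\phi=\ln\Phi$. By Eq.~(\ref{eq:opt}), $h(\phi)+\phi/3$ varies by at most an absolute constant in the window. Hence
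\begin{equation}
\int_{\phi_1}^{\phi_2}\ln\zeta\,d\phi=\int_0^{\phi_0}\big[h(\phi_1+\phi)-h(\phi_2+\phi)\big]d\phi=\phi_0\Big[\frac{\phi_2-\phi_1}3+O(1)\Big],
\end{equation}
which is Eq.~(\ref{eq:mean}).

\emph{Continuous operation.} Take $\Lambda=1/4$ in Eq.~(\ref{eq:fdot}). Since $f$ is bounded, the long-time mean of $R\beta+q$ is at least $\lambda/8$ for every protocol. If $w$ is constant in time, Eq.~(\ref{eq:D}) bounds the mean of $D$ below by $cRw^2$. Such a readout has noise at least $c\,\Sz$ whatever the squeezing. This recovers, up to a constant, the floor of Refs.~\cite{Smullin,TLM}.

\end{document}
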